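\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\pp}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\e}{\vec{e}}
\newcommand{\Sb}{\overline{\Sigma}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Brill--Noether splitting loci on arbitrary covers of the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H.~Larson showed that the Maroni invariant governs the splitting loci of a trigonal curve. We extend her criterion for a splitting locus to be irreducible of the expected dimension to covers of $\pp^1$ of every degree, with no hypothesis on moduli, ramification or monodromy. The criterion compares the splitting type with the two smallest scrollar invariants, and its dimension part is sharp in every degree. For tetragonal curves we obtain the expected dimension in a larger range, which gives the optimal bound in terms of the codimension.
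\end{abstract}

\maketitle

\section{Introduction}

On a general curve of genus $g$, the locus $W^r_d(C)$ of degree $d$ line bundles with at least $r+1$ sections has the dimension predicted by Brill and Noether \cite{GH}, and it is irreducible if that dimension is positive \cite{FL}. Neither statement survives on curves with a map $f\colon C\to\pp^1$ of small degree $k$. For these curves, Larson \cite{L1} and Cook-Powell--Jensen \cite{CPJ} proposed sorting line bundles by their push forwards. For $\e=(e_1\le\dots\le e_k)$, put $\O(\e)=\bigoplus\O_{\pp^1}(e_i)$ and
\[\Sigma_{\e}=\{L\in\Pic(C): f_*L\cong\O(\e)\},\qquad \Sb_{\e}=\bigcup_{\e\,'\le\e}\Sigma_{\e\,'}.\]
Here $\e\,'\le \e$ means that $e_1'+\dots+e_j'\le e_1+\dots+e_j$ for all $j$, with equality for $j=k$. Let
\[u(\e)=h^1(\End\O(\e))=\sum_{i<j}\max\{0,e_j-e_i-1\}.\]
We call $\e$ \emph{balanced} if $u(\e)=0$. We say that $\Sb_{\e}$ has the \emph{expected dimension} if each of its components has dimension $g-u(\e)$.

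For a \emph{general} cover, all the $\Sb_{\e}$ have the expected dimension \cite{L1}, and those of positive dimension are irreducible \cite{LLV}. For special covers the answer changes. Larson--Vemulapalli \cite{LV} compute the dimensions for a general curve of given class on a Hirzebruch surface, and Lin \cite{Lin} studies special line bundles on tetragonal curves with prescribed scrollar invariants. Our starting point is \cite[Theorem 1.1]{L2}, which treats \emph{every} trigonal curve. It gives a range of splitting types, depending only on the Maroni invariant, whose loci are irreducible of the expected dimension.

We find such a range in every degree. Throughout, $C$ is a smooth connected projective curve over an algebraically closed field of characteristic zero, and $k\ge3$. The \emph{scrollar invariants} $1\le a_1\le\dots\le a_{k-1}$ of $f$ are defined by
\[T:=f_*\O_C/\O_{\pp^1}\cong\O(-a_1)\oplus\dots\oplus\O(-a_{k-1}),\]
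and their sum is $g+k-1$. We attach one integer to the cover and one to the splitting type:
\begin{align*}
\lambda&=\min\{a_1,\ a_2-1\},\\
w(\e)&=(e_k-e_{k-1})+u(e_1,\dots,e_{k-1})+u(e_1,\dots,e_{k-2}).
\end{align*}

\begin{theorem}\label{main}
Let $f\colon C\to\pp^1$ be any cover of degree $k\ge3$.
\begin{enumerate}
\item If $w(\e)\le\lambda$, then $\Sb_{\e}$ has the expected dimension.
\item If $w(\e)\le\lambda-2$, then $\Sb_{\e}$ is irreducible and $\Sigma_{\e}$ is dense in it.
\item If $e_{k-1}-e_2\le1$ and $e_k-e_1\le\lambda$, then $\Sb_{\e}$ is irreducible of the expected dimension.
\end{enumerate}
For every $k\geq 3$, the bound in (1) cannot be raised to $\lambda+1$.
\end{theorem}

The main content is in (1) and (2). Part (3) follows by the method of \cite{L2}. For $k=3$ it is \cite[Theorem 1.1(1)]{L2}, apart from one boundary case that must be excluded (Example \ref{cyclic}). The theorem is not confined to loci of small codimension. If $T$ is balanced then $\lambda\ge\lfloor g/(k-1)\rfloor$, and the types covered have $u(\e)$ ranging up to about $g$.

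In degree $4$, a separate argument gives more.

\begin{theorem}\label{tet}
Suppose $k=4$ and $e_3-e_2\ge2$. If
\begin{equation}\label{tetineq}
(e_4-e_1)+(e_3-e_2)\le\lambda+2,
\end{equation}
then $\Sb_{\e}$ has the expected dimension. For a smooth curve in $\pp^1\times\pp^1$ with $f$ a projection, the converse holds for all such $\e$ with $e_4-e_1\le\lambda+1$.
\end{theorem}

\begin{Example}\label{sharp}
Let $C\subset\pp^1\times\pp^1$ be smooth, with one projection $f$ of degree $k\ge4$ and the other given by a pencil $|A|$ of degree $\delta\ge2$. Then all $a_i=\delta$, so $\lambda=\delta-1$ and $g=(k-1)(\delta-1)$. Take $\e=(e_1,\dots,e_{k-2},0,0)$, where the first $k-2$ entries are balanced with $\sum(-e_i-1)=\delta$. Then $w(\e)=\lambda+1$ and $u(\e)=2\lambda+2$. For every effective $D$ we have $\O^{\oplus2}\subset f_*\O(A+D)$. Hence $\Sb_{\e}$ contains $A+W^0_{g-2\delta+1}(C)$, which has dimension $g-u(\e)+1$.

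For $k=3$, the curve of \cite[Example 1.2]{L2} has $\lambda=5$. Its locus of type $(-8,-4,-1)$, with $w=6$, has excess dimension. Its locus of type $(-7,-5,-1)$, with $w=5$, is reducible.
\end{Example}

The theorems give bounds that involve only the expected codimension.

\begin{Corollary}\label{cor}
For any cover, $\Sb_{\e}$ is irreducible of the expected dimension if $u(\e)\le a_1/2$. If $k=4$, it has the expected dimension if $u(\e)\le2\lambda+1$, and this bound is optimal.
\end{Corollary}

Two questions remain open. We do not know whether $u(\e)\le2\lambda+1$ forces the expected dimension when $k\ge5$; by Example \ref{sharp}, no larger bound can. We also do not know whether Theorem \ref{main}(2) extends to $w(\e)=\lambda-1$ when $k\ge4$.

To prove Theorem \ref{main}, we view splitting loci as families of effective divisors $D$ and study $f_*\O(D)/\O$. Section \ref{polar} controls the largest summand of this bundle by a tangent space calculation, in the tradition of the Martens--Mumford theorems \cite[IV.5]{ACGH} and of \cite{AC}. Section \ref{fiber} reduces the general case to this one by forcing $D$ to contain fibers of $f$. Using ample divisors on $\Sym^dC$ to lower the degree goes back to \cite{FHL}. The additional point here is that, after a blow up, a fiber contained in $D$ acts as an elementary modification in an arbitrary direction.

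\section{Descriptions of splitting loci}

Let $H=f^*\O(1)$, and let $K$ be the canonical class of $C$. Subvarieties are closed and irreducible. The \emph{type} of a coherent sheaf of positive rank on $\pp^1$ is the splitting type of its quotient by torsion, with the length of the torsion added to the last entry.

\begin{Lemma}\label{coh}
In a flat family of coherent sheaves on $\pp^1$, the locus where the type is $\le\tau$ is closed. If the base is smooth, its components have codimension at most $u(\tau)$.
\end{Lemma}
\begin{proof}
For a sheaf of type $t$ and $j$ less than the rank, $t_1+\dots+t_j$ is the least degree of a rank $j$ quotient. So the locus is closed, by properness of Quot schemes. A sheaf of type $t$ deforms to $\O(t)$, which deforms to $\O(\tau)$ if $t\le\tau$. Thus the locus is the preimage of the closure of the point $\O(\tau)$ in the smooth stack of coherent sheaves. That closure has codimension $u(\tau)$.
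\end{proof}

In particular, to prove that $\Sb_{\e}$ has the expected dimension we only need an upper bound. We also see that $t<\tau$ implies $u(t)>u(\tau)$.

For an effective divisor $D$, let $T[D]$ be the cokernel of the canonical section $s_D\colon\O\to f_*\O_C(D)$. These sheaves have rank $k-1$ and form a flat family over $\Sym^dC$. Call $D$ \emph{fiber-free} if it contains no fiber of $f$; equivalently, $T[D]$ is locally free. If $D=G+f^*B$ with $G$ fiber-free, then the torsion of $T[D]$ has length $\deg B$, and the quotient by it is $T[G](B)$. The \emph{type} of a subvariety of $\Sym^dC$ is the type of $T[D]$ for its general member $D$. For $\tau$ of rank $k-1$, put
\[X_\tau=\{D\in\Sym^dC:\ T[D]\text{ has type}\le\tau\},\qquad d=\textstyle\sum a_i+\sum\tau_i.\]

Twisting by $H$ lets us assume $e_k=0$.

\begin{Lemma}\label{AJ}
Let $\e=(\tau,0)$ and $q=h^0(\O(\e))$. The map $D\mapsto\O(D)$ sends $X_\tau$ onto $\Sb_{\e}$ with fibers of dimension at least $q-1$. Moreover, $d-u(\tau)-(q-1)=g-u(\e)$.
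\end{Lemma}
\begin{proof}
Quotients of $T[D]$ are quotients of $f_*\O(D)$, so $X_\tau$ maps to $\Sb_{\e}$. If $L\in\Sb_{\e}$, then $f_*L$ is a limit of bundles isomorphic to $\O(\e)$. The limit of their spaces of sections is a $q$-dimensional subspace of $H^0(L)$. Every nonzero section of $\O(\e)$ has cokernel $\O(\tau)$. By Lemma \ref{coh}, the divisors of the limit subspace therefore lie in $X_\tau$. The identity is Riemann--Roch, since $h^1(\O(\e))=u(\e)-u(\tau)$.
\end{proof}

Our second description is that of \cite[\S2]{L2}. For $n\ge1$, and with $d$ understood, let $\Phi_n$ be the space of pairs of effective divisors $(D,D')$ with $\deg D=d$ and $D+D'\in|K-(n-2)H|$. It is finite and flat over this linear system. By Serre duality, the image of $(D,D')\mapsto\O(D)$ consists of the line bundles whose splitting type has last entry $\ge0$ and first entry $\le-n$.

\begin{Lemma}\label{series}
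If $1\le n\le a_1+1$, then $\dim|K-(n-2)H|=g-(k-1)(n-2)-1$. If $1\le n\le\lambda$, then a general member is reduced, and the monodromy group on its points is the full symmetric group.
\end{Lemma}
\begin{proof}
We have $f_*(K-(n-2)H)=\O(-n)\oplus T^\vee(-n)$, where the second summand is the kernel of the trace. This gives the dimension.

If $n\le\lambda$, then $T^\vee(-n)$ is globally generated. So the series is base point free and, as $k\ge3$, it separates the points of a reduced fiber. Since $a_2-n>0$, it also contains two sections whose ratio is a coordinate on $\pp^1$. It therefore maps $C$ birationally to a curve in a projective space of dimension at least $2$. The monodromy on a general hyperplane section of such a curve is the full symmetric group \cite[III.1]{ACGH}.
\end{proof}

\begin{prop}\label{hook}
Suppose $e_{k-1}-e_2\le1$, and put $n=e_k-e_1$. If $e_{k-1}-e_1\le1$ or $e_k-e_2\le1$, then $\Sb_{\e}\cong W^0_{g-u(\e)}(C)$, as a reduced variety. Otherwise, $u(\e)=(k-1)(n-2)+1$; the locus $\Sb_{\e}$ has the expected dimension if $n\le a_1+1$, and it is irreducible if $n\le\lambda$.
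\end{prop}
\begin{proof}
Let $e_k=0$. If $\e$ is balanced, $\Sb_{\e}$ is the whole Picard variety. If not, and $e_{k-1}-e_1\le1$, then $\Sb_{\e}$ is defined by $h^0(L)>0$. The case $e_k-e_2\le1$ is Serre dual to this one.

In the remaining case $e_1<e_2$ and $e_{k-1}<e_k$, which gives $u(\e)$. As the middle entries are balanced, a type $\e\,'$ of the same degree satisfies $\e\,'\le\e$ exactly when $e'_1\le e_1$ and $e_k'\ge e_k$. So $\Sb_{\e}$ is the image of $\Phi_n$. Both $\deg D$ and $\deg D'$ are at least $g-u(\e)$. Now apply Lemma \ref{series}.
\end{proof}

\begin{Example}\label{cyclic}
One cannot replace $n\le\lambda$ by $n\le a_1$. Let $C\subset\pp^1\times\pp^1$ be the curve $x_0^\delta\phi(y)=x_1^\delta\psi(y)$, where $\phi,\psi$ are general binary cubics and $\delta\ge4$. Take $f=x$, so that $a_1=a_2=\delta$, and let $\e=(-\delta,2-\delta,0)$. Then $\Sigma_{\e}$ parametrizes pairs of points in a fiber of the cyclic cover $y$, and it has $\lfloor\delta/2\rfloor$ components. This case (Maroni invariant $0$ and $e_3-e_1=a_1$) should be excluded from the irreducibility statement in the arXiv version of \cite[Theorem 1.1]{L2}.
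\end{Example}

\section{Families of polar divisors}\label{polar}

For a splitting type $t=(t_1\le\dots\le t_{k-1})$, write
\[t_*=t_{k-1},\qquad h(t)=h^1(\O(t)(-t_*))=\sum_i\max\{0,t_*-t_i-1\}.\]
Put $h^+(t)=h(t)+1$ if $t_{k-2}=t_{k-1}$, and $h^+(t)=h(t)$ otherwise. If $t$ is not balanced, then $0<h(t)\le h^+(t)\le u(t)$. We will use that $a_1\ge\lambda$, that $a_i\ge\lambda+1$ for $i\ge2$, and that a rank $\rho$ subsheaf of $T$ has degree at most $-(a_1+\dots+a_\rho)$.

\begin{prop}\label{top}
Let $Z\subset\Sym^dC$ be a subvariety of codimension $\kappa$ and unbalanced type $t$, whose general member is fiber-free. Then $\kappa\ge\min\{h^+(t),\ \lambda+t_*\}$.
\end{prop}
\begin{proof}
Put $m=-t_*$ and assume $\kappa<\lambda-m$. Locally on $\pp^1$, a section $y$ of $T[D](m)$ lifts to a section of $\O_C(D+mH)$. The lift is unique up to the pullback of a regular section of $\O(m)$. So $y$ has a well-defined polar divisor $P\le D$, and $y\in H^0(T[P](m))$. Let $\Omega\subset H^0(K-mH)$ be the subspace of forms with trace zero. By duality, $H^1(T[P](m))^\vee$ is the space $\Omega(-P)$ of those vanishing on $P$.

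For general $D\in Z$, choose $y\ne0$. If $h^+(t)>h(t)$, there are two independent sections, so we may arrange $P\ne D$. (Here $D\ne0$, because $m<a_1$.) After a base change, $y$ depends algebraically on $D$. Say the divisors $P$ have degree $p$ and move in an $r$-dimensional family. Then $p-r\le\kappa$, and equality forces $D-P$ to be general once $P$ is given. Also $\dim\Omega(-P)\ge h(t)$, with strict inequality if $D-P$ is nonzero and general. So it suffices to prove $\dim\Omega(-P)\le p-r$. We will thus derive a contradiction from
\begin{equation}\label{contra}
p-r<\lambda-m\qquad\text{and}\qquad p-r<\dim\Omega(-P).
\end{equation}

Choose a smooth $r$-dimensional irreducible base $S$ carrying pairs $(P,y)$, such that $S\to\Sym^pC$ is an immersion on tangent spaces. We freely shrink $S$ and pass to \'etale covers, so that all ranks, degrees and orders of vanishing below are constant. Write
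\[P=P_0+\sum\nu_ix_i,\qquad Q=\sum x_i,\]
where $P_0$ is fixed and the $x_i\colon S\to C$ are distinct and nonconstant. The $x_i$ lie in reduced fibers disjoint from $P_0$. Call $x_i$ \emph{solitary} if its fiber contains no other $x_j$. Let $N$ be the number of fibers containing at least two of the $x_i$.

\smallskip
\emph{Step 1: the line spanned by $y$.} Regard $y$ as a rational section of the fixed bundle $T(m)$. It spans a line subbundle $\Lambda\subset T$, of degree $-\alpha$ say. The order of its pole at a point of $\pp^1$ is at most the degree of the part of $P$ over that point. It is strictly smaller if that part contains two distinct points. Hence
\begin{equation}\label{alpha}
\alpha-m\le p-N.
\end{equation}

A point $x$ of a reduced fiber determines a line $\langle x\rangle$ in the fiber $T_{f(x)}$, spanned by the indicator function of $x$. The $k$ lines over a point span the fiber of $T$. As $C$ is irreducible, a proper subbundle of $T$ therefore contains $\langle x\rangle$ for only finitely many $x$. If $x_i$ is solitary, the leading term of $y$ shows that $\Lambda$ contains $\langle x_i\rangle$. Thus $\Lambda$ determines the solitary points up to finitely many choices. If the $\Lambda$ move in an $r'$-dimensional family, it follows that $r\le r'+N$. With \eqref{contra} and \eqref{alpha}, this gives
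\begin{equation}\label{rprime}
\alpha-r'<\lambda.
\end{equation}
If there were no solitary point, we would have $r\le N$ and $p-r\ge\alpha-m\ge\lambda-m$, contradicting \eqref{contra}. So there is a solitary point. Since it moves, \emph{no fixed proper subbundle of $T$ contains all the $\Lambda$}.

\smallskip
\emph{Step 2: derivatives of $y$.} Fix a general point of $S$, with tangent space $\Theta$, and put $V=T[P+Q](m)$. For $\theta\in\Theta$, the derivative $\partial_\theta y$ is a section of $V$. Its coefficient of order $-\nu_i-1$ at $x_i$ is a nonzero constant times $dx_i(\theta)$. Hence $h^0(V)\ge h^0(T[P](m))+r$, and Riemann--Roch gives
\begin{equation}\label{hone}
\dim\Omega(-P-Q)=h^1(V)\ge\dim\Omega(-P)+r-\deg Q>0.
\end{equation}

Let $\Lambda'\subset T$ be the subbundle spanned generically by $y$ and the $\partial_\theta y$. We claim that its rank is at least $3$. By \eqref{hone}, $V$ is not generically generated by its sections, so $\Lambda'\ne T$. By Step 1, both $\Lambda$ and $\Lambda'$ vary with $S$. In particular $\Lambda'\ne\Lambda$.

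Suppose that $\Lambda'$ has rank $2$. Differentiating $\Lambda$ and $\Lambda'$ gives nonzero linear maps
\[\beta\colon\Theta\to\Hom(\Lambda,\Lambda'/\Lambda),\qquad\gamma\colon\Theta\to\Hom(\Lambda'/\Lambda,T/\Lambda'),\]
and $\beta$ has rank $r'$. Symmetry of second derivatives gives $\gamma_\theta\beta_\eta=\gamma_\eta\beta_\theta$. Fixing a general $\eta$, we get $\gamma_\theta=(\beta_\theta/\beta_\eta)\gamma_\eta$. So $\gamma$ also has rank $r'$, and all the $\gamma_\theta$ map into a single line subbundle $\Lambda''/\Lambda'$. The degrees of $\Lambda$, $\Lambda'/\Lambda$, $\Lambda''/\Lambda'$ therefore increase by at least $r'-1$ at each step. Thus
\[-3\alpha+3(r'-1)\le\deg\Lambda''\le-(3\lambda+2).\]
This forces $\alpha-r'\ge\lambda$, contradicting \eqref{rprime}. The claim follows.

\smallskip
\emph{Step 3: $2r\le p$.} Let $\mu_i\ge\nu_i+1$ be the least order of vanishing at $x_i$ of a form in $\Omega(-P-Q)$, and let $I=\{i:\mu_i=\nu_i+1\}$. By \eqref{hone}, we can choose $\omega\in\Omega(-P-Q)$, varying algebraically over $S$, that attains every $\mu_i$. The form $\partial_\theta\omega\in\Omega$ vanishes on $P_0$. It has order at least $\mu_i-1$ at $x_i$, with equality exactly when $dx_i(\theta)\ne0$.

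Suppose $dx_i(\theta)=0$ for all $i\in I$. Then $\partial_\theta\omega\in\Omega(-P-Q)$. By minimality of the $\mu_i$, we get $dx_i(\theta)=0$ for all $i$, so $\theta=0$. Thus $\Theta$ embeds in $\bigoplus_{i\in I}T_{x_i}C$.

Since $\partial_\theta\omega$ has trace zero, the trace of $\partial_\theta\omega\cdot\partial_\eta y$ does not depend on the local lifts. It is therefore a rational differential on $\pp^1$. The product has at most simple poles, and these are at the $x_i$ with $i\in I$. The residue theorem gives
\[\sum_{i\in I}c_i\,dx_i(\theta)\,dx_i(\eta)=0\qquad\text{for all }\theta,\eta\in\Theta,\]
with constants $c_i\ne0$. So $\Theta$ is isotropic for a nondegenerate form, and $2r\le|I|\le p$.

\smallskip
To finish, let $V^+$ be the sum of the summands of $V$ of nonnegative degree. By Step 2, it has rank $\rho\ge3$ and at least $r+1$ sections. The subsheaf $V^+\cap T(m)$ has colength at most $2p$ in $V^+$, and $a_i>m$ for all $i$. Hence
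\[r+1\le\deg V^++\rho\le2p-\sum_{i\le\rho}(a_i-m-1)\le2p-3(\lambda-m)+1.\]
By Step 3, $3(\lambda-m)\le2p-r\le3(p-r)$. This contradicts \eqref{contra}.
\end{proof}

\section{Divisors containing a fiber}\label{fiber}

Call an integer $\kappa$ \emph{small} for the type $t$ if
\[\kappa<\lambda+t_*\qquad\text{and}\qquad2\kappa+1<\lambda+t_*+h^+(t),\]
and \emph{very small} if in addition $\kappa+1<\lambda+t_*$. Let $R_it$ be the type obtained by adding $2$ to $t_i$, adding $1$ to every other entry, and reordering. Put $R_*=R_{k-1}$ and $c_i(t)=\#\{j:t_j<t_i\}\le k-2$. Directly from the definition of $u$,
\begin{equation}\label{ustep}
u(R_it)=u(t)+c_i(t)-\#\{j:t_j\ge t_i+2\}.
\end{equation}
We have $\sum a_i\ge(k-1)\lambda+k-2$ and $\sum t_i\ge(k-1)t_*-h(t)-(k-2)$. So the degree $d=\sum a_i+\sum t_i$ belonging to $t$ satisfies
\begin{equation}\label{deg}
d\ge(k-1)(\lambda+t_*)-h(t).
\end{equation}

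\begin{Lemma}\label{comb}
\begin{enumerate}
\item If $\kappa$ is (very) small for $t$ and $t'\le t$, then $\kappa$ is (very) small for $t'$.
\item If $\kappa$ is (very) small for $R_*t$, then $\kappa-(k-1)$ is (very) small for $t$.
\item If $k\ge4$, $R_it$ is unbalanced, and $\kappa$ is very small for $R_it$, then $\kappa-c_i(t)$ is small for $t$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (1), semicontinuity gives $t'_*\ge t_*$ and $h(t')\ge h(t)$. It also gives $h^+(t')\ge h^+(t)$ when $t'_*=t_*$.

Put $c=c_i(t)$ and $\epsilon=h^+(t)-h(t)$. On passing from $t$ to $R_it$, the invariants increase as follows.
\[\begin{array}{c|ccc}
 & t_i\le t_*-2 & t_i=t_*-1 & t_i=t_*\\ \hline
t_* & 1&1&2\\
h^+ & -1&1-\epsilon&c-\epsilon
\end{array}\]
The last column gives (2). Under the hypotheses of (3), we have $c\ge1$ in the last two columns. In the last column we also have $c=k-2\ge2$ if $\epsilon=0$. In every case, then, $t_*$ increases by at most $c+1$, and $t_*+h^+$ increases by at most $2c$.
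\end{proof}

Fix a point $o\in\pp^1$ with reduced fiber $F$, and let $d\ge k$. Write $E_D=f_*\O(D)$. The divisors containing $F$ form a copy of $\Sym^{d-k}C$. It is the zero scheme of $s_D(o)$, and it is the transverse intersection of the $k$ ample divisors $\{D\ni x\}$ for $x\in F$. So it meets every subvariety of dimension at least $k$. The blow up of $\Sym^dC$ along it is the smooth variety
\[Y=\{(D,\ell):\ \ell\subset E_D|_o\text{ is a line containing }s_D(o)\}.\]
The exceptional divisor $Y_0$ is a $\pp^{k-1}$-bundle over $\Sym^{d-k}C$.

For a vector bundle $E$ and a line $\ell\subset E|_o$, let $E\{\ell\}\supset E$ be the sheaf of sections with at most a simple pole at $o$ in the direction $\ell$. On $Y$, the section $s_D$ gives an injection $\O(o)\to E_D\{\ell\}$. The cokernels form a flat family $\mathcal T$. Off $Y_0$, we have $\mathcal T=T[D]$. We define the type of a subvariety of $Y$ using $\mathcal T$.

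At a point of $Y_0$, write $D=G+F+f^*B$, with $G$ fiber-free, $T[G]\cong\O(t)$ and $\deg B=M$. The quotient of $E_D$ by the saturation of $s_D$ is $V=T[G](M+1)$. Let $\bar\ell$ be the image of $\ell$ in $V|_o$. If $\bar\ell\ne0$, then $\mathcal T$ is an extension of $V\{\bar\ell\}$ by torsion of length $M$. If $\bar\ell=0$, it is an extension of $V$ by torsion of length $M+1$. The modification $V\{\bar\ell\}$ raises the degree of a smallest summand in which $\bar\ell$ has a nonzero component. So $\mathcal T$ has type $R_*^MR_it$ for some $i$, where we take $i=k-1$ if $\bar\ell=0$. Moreover, $\ell$ lies in the linear subspace
\[\Pi_i\subset\pp^{k-1},\qquad\operatorname{codim}\Pi_i=c_i(t),\]
of lines whose image has no component in the summands with $t_j<t_i$.

For any type $t'$, let $(t')^-$ be the type obtained by subtracting $2$ from the last entry, subtracting $1$ from the others, and reordering.

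\begin{prop}\label{bound}
\begin{enumerate}
\item Let $Z\subset\Sym^dC$ be a subvariety of codimension $\kappa$ and type $t'$, whose general member contains exactly $M$ fibers, counted with multiplicity. If $\kappa$ is small for $t'$, then $\kappa\ge u(t')+M$.
\item Let $k\ge4$, and let $\Gamma\subset Y_0$ be a subvariety of codimension $\kappa$ in $Y_0$ and unbalanced type $t'$. If $\kappa$ is very small for $t'$, then $\kappa\ge u(t')$. If equality holds, then the image of $\Gamma$ in $\Sym^{d-k}C$ has type $t=(t')^-$ and codimension $u(t)$, and the general fiber of $\Gamma$ over it is $\Pi_i$, where $R_it=t'$.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $d$, and assume (1) in all smaller degrees.

For (2), write the general point of $\Gamma$ as $(G+F+f^*B,\ell)$, as above. Say the divisors $G$ fill a subvariety of codimension $\kappa_0$ and type $t$ in their symmetric power. Then $t'=R_*^MR_it$. Since $B$ depends on at most $M$ parameters and $\ell\in\Pi_i$,
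\begin{equation}\label{count}
\kappa\ge\kappa_0+c_i(t)+(k-1)M.
\end{equation}
By \eqref{ustep}, $u(t')\le u(R_it)+(k-2)M$. If $R_it$ is balanced, then $M>0$ and so $\kappa>u(t')$. Otherwise, Lemma \ref{comb} shows that $\kappa_0$ is small for $t$, and $\kappa_0\ge u(t)$ by induction. Now \eqref{ustep} and \eqref{count} give $\kappa\ge u(t')+M$.

If $\kappa=u(t')$, then $M=0$, $\kappa_0=u(t)$, and \eqref{count} is an equality. Also no $t_j$ exceeds $t_i+1$, which says that $t=(t')^-$. This proves (2).

For (1), suppose first that $M>0$. Removing the fibers gives a subvariety of some type $t$ and codimension $\kappa_0$, with $t'=R_*^Mt$ and $\kappa\ge\kappa_0+(k-1)M$. By Lemma \ref{comb}(2) and induction, $\kappa_0\ge u(t)\ge u(t')-(k-2)M$, as required.

Now let $M=0$, and suppose $\kappa<u(t')$. Proposition \ref{top} gives $\kappa\ge h^+(t')$. If $k=3$ this is absurd, since then $h=u$. So $k\ge4$. Because $\kappa$ is small and $\kappa\ge h^+(t')$, it is very small. By \eqref{deg},
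\[\dim Z=d-\kappa\ge(k-1)(\kappa+2)-2\kappa\ge k.\]
Hence the strict transform of $Z$ meets $Y_0$. A component $\Gamma$ of the intersection has codimension $\kappa$ in $Y_0$ and type $t''\le t'$. By (2) and Lemma \ref{comb}(1), $\kappa\ge u(t'')\ge u(t')$, a contradiction.
\end{proof}

The equality case leads to irreducibility. Put $w^+(\tau)=2u(\tau)-h^+(\tau)-\tau_*$.

\begin{prop}\label{irr}
Suppose $w^+(\tau)\le\lambda-2$. Then $T[D]\cong\O(\tau)$ at the general point of each component of $X_\tau$. If $k\ge4$, then $X_\tau$ is nonempty and irreducible, and the map $D\mapsto T[D]$ to the stack of vector bundles is smooth at its general point.
\end{prop}
\begin{proof}
We use induction on $u=u(\tau)$. If $u=0$, then $\lambda+\tau_*\ge1$. So $d>0$ by \eqref{deg}, and $X_\tau=\Sym^dC$. The integer $0$ is small for every unbalanced $t\le\tau$. By Proposition \ref{bound}(1), the general $T[D]$ is therefore balanced. Such a bundle is rigid, which gives smoothness.

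Let $u>0$. Since $h^+(\tau)\le u$, the hypothesis implies that $u$ is very small for $\tau$. By Lemma \ref{coh} and Proposition \ref{bound}(1), each component of $X_\tau$ has codimension $u$, type $\tau$, and fiber-free general member. Its dimension is at least $k$, by \eqref{deg}.

Now let $k\ge4$. We check that $w^+(\tau^-)\le w^+(\tau)$. Put $c=\#\{j:\tau_j\le\tau_*-2\}\ge1$, so that $u(\tau^-)=u-c$. If the last entry of $\tau$ is repeated, then $w^+$ increases by at most $2-2c\le0$. If it is not, then $w^+$ increases by $2-c-\epsilon$, where $\epsilon=h^+(\tau^-)-h(\tau^-)$. This is at most $0$, because $c=1$ and $k\ge4$ force $\epsilon=1$. So the induction hypothesis applies to $\tau^-$.

Write $\tau=R_i\tau^-$. Let $\Gamma\subset Y_0$ be the closure of the family of spaces $\Pi_i$ over a general open subset of $X_{\tau^-}$. It is irreducible of type $\tau$. Let $\widetilde X\subset Y$ be the locus where $\mathcal T$ has type $\le\tau$. By Lemma \ref{coh} and Proposition \ref{bound}(2), $\Gamma$ is the only component of $\widetilde X\cap Y_0$, and it has codimension $u$ in $Y_0$. By Lemma \ref{coh} again, no component of $\widetilde X$ lies in $Y_0$. So the components of $\widetilde X$ are the strict transforms of those of $X_\tau$. Each of them meets $Y_0$, necessarily in codimension one, and hence contains $\Gamma$.

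Consider a general point of $\Gamma$. By induction, the map from $Y_0$ to the stack of pairs $(V,\bar\ell)$ is smooth there. The map $(V,\bar\ell)\mapsto V\{\bar\ell\}$ is a projective bundle, since $V$ is recovered from a hyperplane in the fiber of $V\{\bar\ell\}$ at $o$. Thus the map classifying $\mathcal T$ is smooth at our point on $Y_0$, and therefore also on $Y$. So $\widetilde X$ is smooth there, and it has only one component. Smoothness of the classifying map is an open condition, so it holds at the general point of that component.
\end{proof}

\section{Tetragonal curves}

In this section $k=4$, $e_4=0$ and $e_3-e_2\ge2$. Put $n=-e_1$ and $N=e_3-e_2-2$, so that \eqref{tetineq} reads $n+N\le\lambda$. Let $X\subset\Phi_n$ be the preimage of $\Sb_{\e}$. Let $\epsilon$ count how many of the equalities $e_1=e_2$ and $e_3=e_4$ hold. The map $X\to\Sb_{\e}$ is surjective. Its fibers have dimension at least $\epsilon$, with equality over $\Sigma_{\e}$. If $n\le a_1+1$, then Lemma \ref{series} gives
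\begin{equation}\label{tetdim}
g-u(\e)=\dim|K-(n-2)H|-(N+1)-\epsilon.
\end{equation}
We bound $\dim X$ by exhibiting an $N$-plane that its image misses.

\begin{prop}\label{plane}
Suppose $n+N\le\lambda$, and let $\Delta\in|K-(n+N-2)H|$ be general. Then no $(D,D')\in X$ has $D+D'=\Delta+f^*B$ with $B$ effective.
\end{prop}
\begin{proof}
The divisor $\Delta$ comes from a general section of the globally generated bundle $T^\vee(-n-N)$, that is, from a surjection $v\colon T\to\O(-n-N)$. For fiber-free $G$, let $U_G\subset T[G]$ be the rank $2$ subbundle that agrees generically with $\ker v$.

Suppose that $(D,D')$ exists. Write $D=G+f^*B_1$ and $D'=G'+f^*B_2$, with $G$ and $G'$ fiber-free. As $v$ vanishes nowhere, $B=B_1+B_2+B_3$ with $B_3$ effective. Put $M_i=\deg B_i$, so that $M_1+M_2+M_3=N$. The section $s_D$ and the map $f_*\O(D)\to\O(-n)$ defined by $D'$ give a filtration of $f_*\O(D)$ with quotients
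\[\O(M_1),\qquad U_G(M_1)=\O(b)\oplus\O(c)\quad(b\le c),\qquad\O(-n-M_2).\]
Since $\O(D)\in\Sb_{\e}$, the two largest of these four degrees have sum at least $e_3$. However,
\[M_1-n-M_2<e_3\qquad\text{and}\qquad b+c=e_2+e_3-M_1+M_2<e_3.\]
It follows that $c>-n-M_2$, $b<M_1$ and $M_1+c\ge e_3$. The last inequality gives $c-b\ge M_3+2$.

Let $G_0=\min\{G,\Delta\}$. Then $G_0\le G\le G_0+f^*B_3$, so $U_{G_0}\subset U_G\subset U_{G_0}(B_3)$. By Lemma \ref{series}, the splitting type $(b_j\le c_j)$ of $U_{J}$, for a subdivisor $J\le\Delta$, depends only on $j=\deg J$. For $j_0=\deg G_0$, we have shown that
\begin{equation}\label{three}
c_{j_0}>-n-N,\qquad b_{j_0}<0,\qquad c_{j_0}-b_{j_0}\ge2.
\end{equation}

The surjection $v$ extends to $T[\Delta]$, so each step from $j$ to $j+1$ raises exactly one entry by $1$. We have $c_0\le-a_1\le-n-N$. Hence there is a last $j<j_0$ with $c_{j+1}>c_j$, and \eqref{three} gives $c_j>b_j$. Fix $J\le\Delta$ of degree $j$. The maximal line subbundle of $U_J$ then gains one degree in $U_{J+x}$, for every point $x$ of $\Delta-J$.

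The points of $\Delta$ lie in distinct fibers. Otherwise monodromy would put them all in one fiber, whereas $\deg\Delta>4$. So these gains add up, and every later step raises the larger entry. Thus $U_\Delta$ has a summand of degree $b_{j_0}<0$. But $U_\Delta$ is a quotient of the kernel of the trace on $f_*\O(\Delta)$. That kernel is $T^\vee(-n-N)$, which is globally generated. This is a contradiction.
\end{proof}

\begin{Example}[Example \ref{sharp} continued, $k=4$]\label{tetex}
Let $C\subset\pp^1\times\pp^1$, and suppose $n\le\delta=\lambda+1$. Then $K-(n-2)H=2A+(\delta-n)H$, and this series has dimension $3(\delta-n)+2$. Take general divisors $A_1\in|A|$ and $A_2\in|A+(\delta-n)H|$ cut out by curves on the surface. Let $D$ consist of $\delta+e_3$ points of $A_1$ and $2(\delta-n)+e_2-e_1$ points of $A_2$, and put $D'=A_1+A_2-D$. This gives a family of dimension $2(\delta-n)+2$ in $\Phi_n$.

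Let $z$ be a coordinate on the second factor with polar divisor $A_1$. The function $z$ embeds every fiber of $f$, and $A_1+A_2$ has at most two points in any fiber. So the line subbundle of $T[D]$ spanned by $z$ consists of the multiples of $z$ by regular functions vanishing at the images of the points of $A_1$ not in $D$. It has degree $e_3$. It is killed by the surjection $T[D]\to\O(-n)$ defined by $D'$, because $z$ maps to a regular section of $\O(-n)$. Thus $f_*\O(D)$ has a filtration with successive quotients $\O,\O(e_3),\O(e_2),\O(e_1)$, and this filtration splits.

Hence $\dim\Sigma_{\e}\ge2(\delta-n)+2-\epsilon$. By \eqref{tetdim}, this exceeds $g-u(\e)$ as soon as $n+N>\lambda$.
\end{Example}

\section{Proofs of the Theorems and Corollary}

\begin{proof}[Proof of Theorem \ref{main}]
Normalize so that $\e=(\tau,0)$. Then $w(\e)=2u(\tau)-h(\tau)-\tau_*$.

If $w(\e)\le\lambda$, then every $\kappa<u(\tau)$ is small for $\tau$, and hence for every $t\le\tau$. By Proposition \ref{bound}(1), each component of $X_\tau$ has codimension at least $u(\tau)$. Lemma \ref{AJ} gives $\dim\Sb_{\e}\le g-u(\e)$, which proves (1). Sharpness is Example \ref{sharp}.

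Part (3) is contained in Proposition \ref{hook}. The locus is nonempty, since the hypothesis gives $u(\e)\le(k-1)\max\{0,\lambda-1\}\le g$.

For (2), we have $w^+(\tau)\le w(\e)\le\lambda-2$. If $k\ge4$, then $X_\tau$ is irreducible by Proposition \ref{irr}, and so is its image $\Sb_{\e}$. If $k=3$, then $u(\e)\le g$ by \eqref{deg} and Lemma \ref{AJ}, and $e_3-e_1\le w(\e)+1$. So $\Sb_{\e}$ is irreducible by Proposition \ref{hook}. In both cases, Proposition \ref{irr} provides $D$ with $T[D]\cong\O(\tau)$. The extension $f_*\O(D)$ of $\O(\tau)$ by $\O$ splits, since $\tau_*\le0$. So the open subset $\Sigma_{\e}$ is nonempty, hence dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tet}]
By Proposition \ref{plane}, the image of $X$ in the projective space $|K-(n-2)H|$ misses a linear subspace of dimension $N$. It therefore has codimension at least $N+1$. As $X$ is finite over its image, \eqref{tetdim} gives $\dim\Sb_{\e}\le g-u(\e)$. The converse is Example \ref{tetex}.
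\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\e=(\tau,0)$ with $2u(\e)\le a_1$. If $\tau$ is balanced, then $\Sb_{\e}\cong W^0_{g-u(\e)}(C)$ by Proposition \ref{hook}. Otherwise $h(\tau)\ge1$ and $u(\e)\ge u(\tau)+h(\tau)-\tau_*$. Therefore
\[w(\e)\le2u(\e)-3\le a_1-3\le\lambda-2,\]
and Theorem \ref{main} applies.

Now let $k=4$ and $u(\e)\le2\lambda+1$. If $e_3-e_2\ge2$, then
\[u(\e)\ge2\big((e_4-e_1)+(e_3-e_2)-2\big),\]
so \eqref{tetineq} holds. If $e_3-e_2\le1$, we use Proposition \ref{hook}. In its second case, $3(n-2)+1\le2\lambda+1$ gives $n\le a_1+1$, as needed. Finally, Example \ref{sharp} has excess dimension with $u(\e)=2\lambda+2$.
\end{proof}

\end{document}
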